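# THE SPIN GAP AND THE NÉEL PHASE BOUNDARY OF THE 2-CHAIN SPIN LADDER AT WEAK COUPLING BY LOGARITHMIC EXPANSIONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive parameter-free asymptotic laws for the 2-chain spin-half Heisenberg-Ising ladder when the ratio $y$ of interchain to intrachain coupling is small, of either sign. At the Heisenberg point the gap is $\Delta\simeq|y|\,[\ln(c/|y|)/8\pi]^{1/2}$, with $c=8\pi^2e^{3/4}/27$. The Néel phase ends at the anisotropy $x_c=1/\cosh\lambda_c$, where $\pi^2/4\lambda_c\simeq\ln(4\pi^2e^{-\pi/8}/|y|)$. We also obtain the critical amplitude of the staggered magnetization, and the leading differences between antiferromagnetic and ferromagnetic rungs. The calculation combines the four-fermion field theory of the ladder with the known correlation amplitudes of the XXZ chain. The results are compared with earlier series and Monte Carlo studies.

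## I. INTRODUCTION

A spin-half antiferromagnetic chain is gapless, but two such chains joined by rungs are not. The way in which the gap opens is hard to determine numerically, because the correlation length diverges as the rungs are removed.

Oitmaa, Singh and Zheng [1] studied the ladder by series expansions for $|y|\ge0.1$, and concluded that it is gapped for every $y\neq0$. With an Ising anisotropy $x$ they found a line $x_c(y)<1$ at which Néel order disappears, with exponents close to $1/8$ and $7/4$. The shape of this line at small $y$ was left undetermined. Greven, Birgeneau and Wiese [2] obtained $\Delta=0.41(1)\,y$ by Monte Carlo simulation. Larochelle and Greven [3] treated both signs of $y$. They described the gap by a logarithmically corrected linear law with fitted constants, and found a staggered susceptibility proportional to $1/|y|$.

On the analytic side, Shelton, Nersesyan and Tsvelik [4] showed that the weakly coupled ladder is equivalent to four Majorana fermions. Their masses are proportional to $y$, with a nonuniversal coefficient, and are renormalized by marginal interactions. Totsuka and Suzuki [5] predicted logarithmic corrections to the linear law. The anisotropic ladder and its Ising transition have been studied by bosonization and numerically [6–8]. Computer-assisted proofs of a gap now exist for the spin-one chain [9] and for the ladder at $y=4$ [10], both far from weak coupling.

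For a single chain, the lattice correlation amplitudes are known in closed form [11–15]. Orignac [16] and Hikihara, Furusaki and Lukyanov [17] used correlation amplitudes to make the gap of the dimerized chain quantitative. We apply the same idea to the ladder.

We have carried out an expansion in $1/\ell$, where $\ell=\ln(8\pi^2/|y|)$, to next-to-leading order. For either sign of $y$, the gap at the Heisenberg point is

$$\Delta=|y|\left[\frac1{8\pi}\ln\frac{8\pi^2e^{3/4}}{27\,|y|}\right]^{1/2}\left[1+O(\ell^{-2})\right],\tag{1}$$

and the phase boundary is

$$x_c=\frac1{\cosh\lambda_c},\qquad \frac{\pi^2}{4\lambda_c}=\ln\frac{4\pi^2e^{-\pi/8}}{|y|}+O\!\left(\frac{\ln\ell}{\ell}\right).\tag{2}$$

To our knowledge, neither the constants in Eq. (1) nor the law (2) have been given before. These are field-theoretic derivations. They rest on bosonization and on published amplitude formulas, and they are not mathematical proofs for the lattice model.

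## II. LOGARITHMIC EXPANSIONS

With the intrachain coupling set to one, the Hamiltonian of Ref. [1] is

$$H=\sum_i\left[h({\bf S}_{1,i},{\bf S}_{1,i+1})+h({\bf S}_{2,i},{\bf S}_{2,i+1})+y\,h({\bf S}_{1,i},{\bf S}_{2,i})\right],\tag{3}$$

where $h({\bf S},{\bf S}')=S^zS'^z+x(S^xS'^x+S^yS'^y)$. We write

$$x=1/\cosh\lambda,\qquad \mu=2\lambda/\pi,$$

and take $y\to0$ with $\mu\ell$ fixed and less than $\pi$. This includes the Heisenberg point $\mu=0$. Since $1-x=O(\ell^{-2})$, explicit factors of $x$ can be set to one, and the velocity to $v=\pi/2$.

At low energies ${\bf S}_{l,i}\simeq{\bf J}_l+\bar{\bf J}_l+(-1)^i{\bf n}_l$, where ${\bf J}_l,\bar{\bf J}_l$ are the chiral currents and ${\bf n}_l$ is the staggered field. The relevant part of the rung coupling is $y\,{\bf n}_1\cdot{\bf n}_2$. We first find the strength of this operator at each length scale, then convert it into fermion masses, and then read off the gap and the phase boundary. The remaining part of the rung coupling is treated in Sec. II E.

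### A. Amplitudes of the single chain

Each chain has the marginal interaction $-2\pi v[g_\parallel J^z\bar J^z+g_\perp(J^x\bar J^x+J^y\bar J^y)]$. In the scheme of Refs. [13,18] the couplings at distance $r$ obey

$$\frac{dg_\parallel}{d\ln r}=-\frac{g_\perp^2}{1-g_\parallel/2},\qquad \frac{dg_\perp}{d\ln r}=-\frac{g_\parallel g_\perp}{1-g_\parallel/2},\qquad g_\perp^2-g_\parallel^2=\mu^2 .\tag{4}$$

The solution is

$$g_\parallel=\mu\cot\theta,\qquad g_\perp=\frac{\mu}{\sin\theta},\qquad \frac\theta\mu+\frac12\ln g_\perp=\ln\frac r{r_0}.\tag{5}$$

At $\mu=0$ both couplings equal $g$, and $\theta/\mu$ becomes $1/g$. A change of $r_0$ amounts to a change of scheme. We choose $1/r_0=2\sqrt{2\pi}\,e^\gamma$, where $\gamma$ is Euler's constant.

Write the staggered part of $\langle S^\alpha_0S^\alpha_r\rangle$ as $(-1)^rA_\alpha(r)/r$, with $A_x=A_y=A_\perp$. Define $A_d$ in the same way for the dimerization field. The rates $\gamma_\alpha=d\ln A_\alpha/d\ln r$ are power series in the couplings, whose linear terms are [12,19]

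$$\gamma_\perp=\tfrac12g_\parallel,\qquad \gamma_z=g_\perp-\tfrac12g_\parallel,\qquad \gamma_d=-g_\perp-\tfrac12g_\parallel .\tag{6}$$

With $d\ln r\simeq d\theta/\mu$, these integrate to

$$A_\perp\propto g_\perp^{-1/2},\qquad A_z/A_\perp=\sec^2(\theta/2),\qquad A_d/A_\perp\propto\csc^2(\theta/2).\tag{7}$$

We also need the effect of the quadratic terms. To leading order in Eq. (4),

$$g_\perp^2\,d\ln r=-dg_\parallel,\qquad g_\parallel g_\perp\,d\ln r=-dg_\perp,\qquad g_\parallel^2\,d\ln r=-dg_\parallel-\mu\,d\theta .$$

The quadratic terms therefore add to $\ln A_\alpha$ a linear combination of $g_\parallel$, $g_\perp$ and $\mu\theta$. Two symmetries restrict it. The rate $\gamma_\perp$ is even in $g_\perp$, because rotating the left movers by $\pi$ about $z$ reverses $g_\perp$ and changes $n^\pm$ only by phases. Also, $A_z=A_\perp$ when $\mu=0$. Hence

$$A_\perp=C\,g_\perp^{-1/2}e^{bg_\parallel+\kappa\mu\theta},\qquad \frac{A_z}{A_\perp}=\sec^2\frac\theta2\;e^{b'(g_\perp-g_\parallel)+\kappa'\mu\theta}.\tag{8}$$

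Cubic terms give relative corrections $O(g^2)$ at $\mu=0$, and $O(\mu^2\ln\mu)$ at fixed $\theta>0$.

The integration constants are set at the lattice scale, where the Hamiltonian is analytic in $\mu^2$. We can thus determine the five constants in Eq. (8) on the easy-plane side, as Affleck did for the leading isotropic amplitude [12]. There $\mu=i\nu$, $\theta=i\tau$ and $\nu=2(1-\eta)$. The staggered correlations tend to $\frac14F\,r^{-\eta}$ (transverse) and $\frac14F_z\,r^{-1/\eta}$ (longitudinal), with [11,14,15]

$$F=\frac{2}{\nu^2}\,Q^{\eta}e^{-I},\qquad F_z=\frac8{\pi^2}\,Q^{1/\eta}e^{I_z},\qquad Q=\frac{\Gamma(\eta/\nu)}{2\sqrt\pi\,\Gamma(1/\nu)},\tag{9}$$

$$I=\int_0^\infty\frac{dt}t\left[\frac{\sinh\eta t}{\sinh t\,\cosh(1-\eta)t}-\eta e^{-2t}\right],$$

$$I_z=\int_0^\infty\frac{dt}t\left[\frac{\sinh(2\eta-1)t}{\sinh\eta t\,\cosh(1-\eta)t}-\frac{2\eta-1}{\eta}e^{-2t}\right].$$

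The two hyperbolic fractions equal $1-\coth t\,\tanh(\nu t/2)$ and $1-\coth\eta t\,\tanh(\nu t/2)$. Using

$$\int_0^\infty\frac{dt}t\left[1-\tanh\frac{\nu t}2-e^{-2t}\right]=\ln\frac\pi\nu,\qquad \int_0^\infty dt\left[\coth t-1-\frac{e^{-2t}}t\right]=\gamma,$$

we find that both $I$ and $I_z$ equal $\ln(\pi/\nu)-\gamma\nu/2+O(\nu^2)$. Stirling's formula gives $Q=(\nu/4\pi)^{1/2}[1+3\nu/8+O(\nu^2)]$.

Put $L=\ln(r/r_0)-\frac12\ln2\nu=\ln r+\gamma+\frac12\ln(4\pi/\nu)$. The known long-distance behaviour is then

$$\ln A_\perp=\ln\frac{(2\pi)^{-3/2}}{\sqrt{2\nu}}+\frac{3\nu}8+\frac\nu2L,\qquad \ln\frac{A_z}{A_\perp}=\ln4-\Big(\nu+\frac{\nu^2}4\Big)L,\tag{10}$$

up to $O(\nu^2\ln\nu)$ in the constant terms and $O(\nu^3)$ in the coefficients of $\ln r$.

On the other hand, for large $\tau$ Eq. (5) gives $g_\parallel=\nu$, $g_\perp=2\nu e^{-\tau}$ and $\tau=\nu L/(1-\nu/2)$. To the same accuracy, Eq. (8) becomes

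$$\ln A_\perp=\ln\frac C{\sqrt{2\nu}}+b\nu+\frac\nu2\Big(1+\frac\nu2-2\kappa\nu\Big)L,$$

$$\ln\frac{A_z}{A_\perp}=\ln4-b'\nu-\nu\Big(1+\frac\nu2+\kappa'\nu\Big)L .$$

Comparison with Eq. (10) gives $C=(2\pi)^{-3/2}$, $b=\frac38$, $b'=0$ and $\kappa=-\kappa'=\frac14$. Thus

$$A_z=\frac{e^{3g_\parallel/8}}{(2\pi)^{3/2}\,g_\perp^{1/2}\cos^2(\theta/2)},\qquad \frac{A_\perp}{A_z}=\cos^2\frac\theta2\;e^{\mu\theta/4}.\tag{11}$$

At $\mu=0$ this reduces to the known isotropic amplitude $(2\pi)^{-3/2}g^{-1/2}(1+3g/8)$ [15].

### B. Fermion masses

Two decoupled chains are equivalent to four Majorana fermions, or critical Ising models, labelled $p=1,2,3,0$ [4]. Let $\varepsilon_p$ be their energy densities, with $\langle\varepsilon_p(r)\varepsilon_q(0)\rangle=\delta_{pq}/r^2$ at the free point.

Let $O_x,O_y,O_z$ be the products $n_1^\alpha n_2^\alpha$, and $O_d$ the product of the two dimerization fields, all with the same unit normalization. With a suitable choice of signs, the representation of Ref. [4] reads

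$$\begin{aligned}O_x&=\tfrac12(-\varepsilon_1+\varepsilon_2+\varepsilon_3-\varepsilon_0),& O_y&=\tfrac12(\varepsilon_1-\varepsilon_2+\varepsilon_3-\varepsilon_0),\\ O_z&=\tfrac12(\varepsilon_1+\varepsilon_2-\varepsilon_3-\varepsilon_0),& O_d&=\tfrac12(\varepsilon_1+\varepsilon_2+\varepsilon_3+\varepsilon_0).\end{aligned}\tag{12}$$

Measuring imaginary time in units of length, the perturbation to the free action is

$$\delta{\cal S}=\frac1{2\pi}\int d^2r\Big[\sum_pm_p\varepsilon_p+\sum_{p<q}K_{pq}\,\varepsilon_p\varepsilon_q\Big].\tag{13}$$

The $m_p$ are the fermion masses, and the symmetric matrix $K$, with zero diagonal, represents the marginal interaction. We regularize by excluding separations smaller than $a$.

To match Eq. (13) to the lattice, first set $m_p=0$. The regularized integral

$$\int \frac{d^2s}{|s|^{2}|s-r|^{2}}=\frac{4\pi}{r^{2}}\ln\frac ra$$

shows that, for $O=\sum_pc_p\varepsilon_p$ and to first order in $K$,

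$$r^2\langle O(r)O(0)\rangle=c\cdot c-2\,(c\cdot Kc)\ln(r/a).\tag{14}$$

For decoupled chains, the correlation function of the staggered part of $S_1^\alpha S_2^\alpha$ is $A_\alpha(r)^2/r^2$. The four vectors in Eq. (12) must therefore be eigenvectors of $K$ with eigenvalues $-\gamma_\alpha$. By Eq. (6),

$$K_{12}=K_{30}=\tfrac12g_\parallel,\qquad K_{13}=K_{23}=K_{10}=K_{20}=\tfrac12g_\perp .\tag{15}$$

Equation (14) has no constant term of order $K$. Consequently the lattice operator equals $A_\alpha(a)\,O_\alpha$, including the first correction in the couplings. The rung term then gives

$$vm_1=vm_2=\pi yA_z,\qquad vm_3=\pi y(2A_\perp-A_z),\qquad vm_0=-\pi y(2A_\perp+A_z),\tag{16}$$

with the amplitudes evaluated at $r=a$.

The interaction couples only different species. Its only first-order effect on the physical masses $\bar m_p$ is therefore the Hartree shift $\sum_qK_{pq}\langle\varepsilon_q\rangle$.

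For a free fermion of mass $m$, the connected correlation function of $\varepsilon$ is $m^2[{\rm K}_1^2(|m|r)-{\rm K}_0^2(|m|r)]$, where ${\rm K}_n$ are modified Bessel functions. Hence

$$\frac{\partial\langle\varepsilon\rangle}{\partial m}=-\int_{|m|a}^\infty t\,({\rm K}_1^2-{\rm K}_0^2)\,dt\simeq1-\ln\frac{2e^{-\gamma}}{|m|a}.$$

Here we used $(t{\rm K}_0{\rm K}_1)'=-t({\rm K}_0^2+{\rm K}_1^2)$ and $\int_0^\infty t{\rm K}_0^2\,dt=\frac12$. Integrating over $m$, we obtain

$$\bar m_p=m_p-\sum_qK_{pq}\,m_q\ln\frac{2e^{-\gamma}}{|m_q|a}.\tag{17}$$

There are two checks on Eq. (17). First, it is independent of $a$ at this order, because $dm_p/d\ln a=-\sum_qK_{pq}m_q$. Second, two species of equal mass with coupling $K$ form a sine-Gordon model. Its exact mass formula [18] is, in our normalization and with $2\sigma=1+K+O(K^2)$,

$$m\,a^{2\sigma-1}=\frac{2\Gamma(\sigma)}{\Gamma(1-\sigma)}\left[\frac{\sqrt\pi\,\Gamma\!\big(\frac1{2-2\sigma}\big)}{2\,\Gamma\!\big(\frac\sigma{2-2\sigma}\big)}\,\bar m\right]^{2-2\sigma}.$$

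To first order in $K$ this gives $\ln m=\ln\bar m+K\ln(2e^{-\gamma}/\bar ma)$. It agrees with Eq. (17), including the constant inside the logarithm.

We now choose $a=2e^{-\gamma}/|m_1|$, which removes all large logarithms. Equations (11) and (15)–(17) give

$$v|m_1|=\frac{|y|\,e^{3g_\parallel/8}}{\sqrt{8\pi g_\perp}\,\cos^2(\theta/2)},\qquad \frac{m_3}{m_1}=2\cos^2\frac\theta2\;e^{\mu\theta/4}-1,\qquad m_0=-2m_1-m_3,\tag{18}$$

$$\begin{aligned}\bar m_1=\bar m_2&=m_1+\tfrac12g_\perp\big(m_3\ln|m_3/m_1|+m_0\ln|m_0/m_1|\big),\\ \bar m_3&=m_3+\tfrac12g_\parallel\,m_0\ln|m_0/m_1|,\\ \bar m_0&=m_0+\tfrac12g_\parallel\,m_3\ln|m_3/m_1|.\end{aligned}\tag{19}$$

With this choice $a/r_0=(2\pi)^{3/2}/v|m_1|$. When this is inserted in Eq. (5), the terms $\frac12\ln g_\perp$ cancel, leaving

$$\frac\theta\mu=\ell+\ln\cos^2\frac\theta2-\frac38g_\parallel .\tag{20}$$

Equations (18)–(20) determine all four masses as functions of $x$ and $y$.

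### C. The gap at the Heisenberg point

At $\mu=0$, Eq. (20) gives $1/g=\ell+O(1/\ell)$, and Eq. (18) gives $m_3=m_1$ and $m_0=-3m_1$. The first three fermions form the spin-wave triplet. By Eq. (19), its gap is

$$\Delta=v|\bar m_1|=|y|\sqrt{\frac\ell{8\pi}}\left[1+\frac{\frac38-\frac32\ln3}{\ell}+O(\ell^{-2})\right].\tag{21}$$

Absorbing the $1/\ell$ term into the square root yields Eq. (1). The term $\frac38$ comes from the single chain. The term $\frac32\ln3$ arises because the singlet fermion is three times heavier, so that it stops renormalizing the triplet at a shorter distance.

The singlet fermion has no such shift, and its energy is

$$v|\bar m_0|=3|y|\left[\frac1{8\pi}\ln\frac{8\pi^2e^{3/4}}{|y|}\right]^{1/2}\left[1+O(\ell^{-2})\right].\tag{22}$$

Equation (1) gives $\Delta/|y|\approx0.41$, $0.51$ and $0.59$ at $|y|=10^{-1}$, $10^{-2}$ and $10^{-3}$. The coefficient $0.41$ of Ref. [2] is thus the value near $|y|=0.1$ of a slowly diverging function. The closeness of the agreement should not be overinterpreted, since at $|y|=0.1$ the omitted terms may amount to about ten percent.

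The same calculation explains why no logarithm was seen in the staggered susceptibility [3]. To leading order the staggered correlation function is $(A_z/r)\,\Phi(|m_1|r)$, with a fixed scaling function $\Phi$. Its integral over space and imaginary time is proportional to $A_z/v|m_1|$. By Eq. (16), this is $1/\pi|y|$.

### D. The Néel phase boundary

To leading order, Eq. (18) gives

$$(m_1,m_2,m_3,m_0)=m_1\,(1,\ 1,\ \cos\theta,\ -2-\cos\theta).\tag{23}$$

As $\theta$ increases from zero, only $m_3$ vanishes, and it does so once, at $\theta=\pi/2$.

At that point $g_\parallel=\mu\cot\theta$ also vanishes to leading order. The Hartree shift of $m_3$ in Eq. (19) is then of relative order $\mu^2$ and can be dropped. The transition is therefore located by $(1+\cos\theta)e^{\mu\theta/4}=1$, that is,

$$\theta_c=\frac\pi2+\frac{\pi\mu}8+O(\mu^2\ln\mu).\tag{24}$$

Substituting in Eq. (20), we get

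$$\frac\pi{2\mu}+\frac\pi8=\ln\frac{4\pi^2}{|y|}+O(\mu\ln\mu),$$

which is Eq. (2).

The leading behaviour is

$$1-x_c\simeq\frac{\pi^4}{32\ln^2(1/|y|)}.\tag{25}$$

The boundary thus reaches the Heisenberg point in a very narrow cusp, consistent with the almost vanishing slope seen numerically in Ref. [7]. Equation (2) gives $x_c\approx0.91$, $0.95$ and $0.97$ at $|y|=10^{-1}$, $10^{-2}$ and $10^{-3}$.

We next find the order parameter. It is the $z$ component of ${\bf n}_1-{\bf n}_2$ for $y>0$, and of ${\bf n}_1+{\bf n}_2$ for $y<0$. This operator equals $\sqrt{2A_z}$ times a product of four Ising order or disorder fields, one for each fermion [4], each with short-distance correlation $r^{-1/4}$.

At $x=1$, three of these fields have nonzero expectation values. The remaining one, belonging to $p=3$, creates the $S^z=0$ spin wave. It condenses when $m_3$ changes sign, so $\theta>\theta_c$ is the Néel phase.

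A condensed Ising field has expectation value $\bar s|m|^{1/8}$, where $\bar s=1.3578\ldots$ [20]. The staggered magnetization per site is therefore $(A_z/2)^{1/2}\bar s^4|m_1m_2m_3m_0|^{1/8}$. Using Eqs. (16) and (23), to leading order,

$$M=\frac{\bar s^4\,v|m_1|}{\pi\sqrt{|y|}}\,\big[\,|\cos\theta|\,(2+\cos\theta)\big]^{1/8}.\tag{26}$$

Near the transition, $v|m_1|\simeq|y|\sqrt\ell/\pi$ and $\theta\simeq\frac\pi2[(1-x)/(1-x_c)]^{1/2}$. This gives

$$M\simeq\frac{\bar s^4}{\pi^2}\sqrt{|y|\,\ell}\left[\frac\pi2\,\frac{x_c-x}{1-x_c}\right]^{1/8},\qquad v|\bar m_3|\simeq\frac{|y|\sqrt\ell}4\,\frac{|x-x_c|}{1-x_c}.\tag{27}$$

Higher orders change these amplitudes but not the exponents. The three massive fermions can be integrated out, and the remaining Majorana fermion admits no marginal interaction. We thus recover the Ising exponents found in Ref. [1], together with the critical amplitudes of the magnetization and the gap.

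### E. Dependence on the sign of the interchain coupling

The expansions above depend only on $|y|$. The two signs are distinguished by the uniform part of the rung coupling, which contains the marginal term

$$y\,({\bf J}_1\cdot\bar{\bf J}_2+\bar{\bf J}_1\cdot{\bf J}_2).$$

Its effect accumulates over all scales and is of relative order $y\ell$. Velocity shifts and lattice-scale corrections lack the factor $\ell$, and we drop them.

The total current ${\bf I}={\bf J}_1+{\bf J}_2$ is built from the triplet fermions, while ${\bf D}={\bf J}_1-{\bf J}_2$ pairs the triplet with the singlet [4]. The intrachain marginal operator is $\frac12({\bf I}\cdot\bar{\bf I}+{\bf D}\cdot\bar{\bf D})$, and the interchain one is $\frac12({\bf I}\cdot\bar{\bf I}-{\bf D}\cdot\bar{\bf D})$. Comparing with Eq. (15), the new term shifts $K_{pq}$ by $-k$ within the triplet and by $+k$ between triplet and singlet, where

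$$k=\frac y{4\pi v}=\frac y{2\pi^2}.$$

This coupling does not run at first order in $g_\parallel$ and $g_\perp$, because its operator product with the intrachain terms has no $1/|z|^2$ singularity.

Write the relevant perturbation as $\sum_\alpha j_\alpha O_\alpha$, with $\alpha=x,y,z,d$. In the basis (12), the shift of $K$ has zero diagonal and all other entries equal to $-k$. Therefore

$$\frac{dj_\alpha}{d\ln r}=\gamma_\alpha j_\alpha+k\sum_{\beta\ne\alpha}j_\beta .\tag{28}$$

At $k=0$ we have $j_d=0$, and $j_\alpha=yA_\alpha$ for the spin components. To first order in $k$,

$$\delta j_\alpha=k\,y\,A_\alpha\int d\ln r\sum_{\beta\in\{x,y,z\},\ \beta\neq\alpha}\frac{A_\beta}{A_\alpha},\tag{29}$$

where the ratios are given by Eq. (7).

At the Heisenberg point $A_d/A_\perp\propto(\ln r)^{-2}$, and the integral extends to $\ln r\simeq\ell$. In units of $yA_z$, each spin component changes by $2k\ell$, while $\delta j_d=3k\int_0^\ell(t/\ell)^2dt=k\ell$. Since $m_1\propto-j_x+j_y+j_z+j_d$, the gap is multiplied by $1+3k\ell$. Hence

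$$\frac{\Delta(y)}{\Delta(-y)}-1\simeq\frac{3y\ell}{\pi^2}.\tag{30}$$

At the phase boundary, $d\ln r\simeq d\theta/\mu$ and $\theta$ runs from $0$ to $\pi/2$. In units of $kyA_\perp/\mu$, Eq. (29) gives

$$\delta j_x=\delta j_y=\int_0^{\pi/2}\Big(1+\sec^2\frac\theta2\Big)d\theta=\frac\pi2+2,$$

$$\delta j_z=2\int_0^{\pi/2}2\cos^2\frac\theta2\,d\theta=\pi+2,$$

$$\delta j_d=2\int_0^{\pi/2}\Big(2+\sec^2\frac\theta2\Big)\sin^2\frac\theta2\,d\theta=2 .$$

The critical mass is $m_3\propto j_x+j_y-j_z+j_d$, which changes by $4$ in these units. Its unperturbed value, $yA_\perp[2-\sec^2(\theta/2)]$, has slope $-2yA_\perp$ at $\theta=\pi/2$. Thus $\theta_c$ increases by $2k/\mu$. With $\mu\simeq\pi/2\ell$ and $1-x_c\propto\theta_c^2$, we obtain

$$\frac{1-x_c(y)}{1-x_c(-y)}-1\simeq\frac{16\,y\ell}{\pi^4}.\tag{31}$$

At equal small $|y|$, antiferromagnetic rungs therefore give both the larger gap and the wider disordered region. This is the onset of the asymmetry in the phase diagram of Ref. [1].

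## III. CONCLUSIONS

We have determined how the gap and the disordered phase of the 2-chain ladder emerge from decoupled chains, for both signs of the interchain coupling and with no fitted constants. The gap grows as $|y|\ln^{1/2}(1/|y|)$ with amplitude $(8\pi)^{-1/2}$, and the constant inside the logarithm is also fixed. The Néel boundary approaches the Heisenberg point as $\pi^4/[32\ln^2(1/|y|)]$, and Eq. (2) gives its next correction.

Both laws can be tested directly. A plot of $\Delta(y)\Delta(-y)/y^2$ against $\ln(1/|y|)$ should approach a straight line of slope $1/8\pi$, and $1/\lambda_c$ should approach a line of slope $4/\pi^2$.

The results are asymptotic in $y$ and rely on the continuum description. They do not prove that the lattice model is gapped for every $y\ne0$, and they do not address the 3-chain ladder.
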